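\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Expansion of a dipolar condensate beyond the Thomas-Fermi limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the free expansion of a large dipolar condensate from the
Gross-Pitaevskii equation, without assuming its shape. We prove that the
widths follow three explicit ordinary differential equations with a relative
error $o(N^{-4/5})$, uniformly in time, for all relative dipolar strengths
$-1/2<\varepsilon<1$. This determines the complete first finite-size
correction to the asymptotic aspect ratio, including both the
$N^{-4/5}\ln N$ and the $N^{-4/5}$ terms.
\end{abstract}


\maketitle

The dipole-dipole interaction in a Bose-Einstein condensate is anisotropic,
and it deforms the cloud both in the trap and after release. Yi and You
\cite{yi} proposed to detect it through the aspect ratio of the expanded
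cloud, which they calculated with a Gaussian ansatz and compared with
numerical solutions. The effect has since been seen in chromium
\cite{stuhler} and in polar molecules \cite{kwak}.

For a large atom number $N$, the standard theory is the Thomas-Fermi (TF)
scaling solution \cite{castin}, extended to dipoles in
Refs.~\cite{odell,giovanazzi}. It neglects the quantum pressure, which is
singular at the surface of the cloud. For a static condensate with contact
interactions the singularity is resolved by a Painlev\'e boundary layer
\cite{dalfovo,fetter}. That layer has been established rigorously
\cite{gallo} and used to correct collective frequencies \cite{zambelli}. A
similar layer has been discussed for the expanding unitary Fermi gas, where
scale invariance keeps its relative thickness constant \cite{kuznetsov}. For
expanding condensates, quantum pressure is usually restored by approximate
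scaling equations \cite{zubarev}. The most recent of these freeze the exact
ground state profile in the expanding frame \cite{marinica}. To our knowledge
none of these descriptions of the expansion comes with an error bound, even
without dipoles.

Here we obtain equations that are exact through the first order beyond the TF
limit, and we prove that they remain so for all times. The main step is an
adiabatic theorem for the surface: the thickness of the layer is not frozen,
but follows its local equilibrium value. We begin with the model and the
statement of the result. The proof then treats, in order, the exact equations
for the widths, the surface layer, the ground state, and the expansion at
finite and at late times. We end with a spherical trap, where the correction
to the dipolar signal can be found in closed form.

We take dipoles along the $z$ axis, with interaction
$g_{\rm sc}\delta(\vec r)+g_{\rm dd}(1-3z^2/r^2)/r^3$, where
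$g_{\rm sc}=4\pi\hbar^2a_{\rm sc}/M>0$, and we set
$\varepsilon=4\pi g_{\rm dd}/3g_{\rm sc}$. The trap frequencies along the
three axes are $\lambda_i\omega$, and $a_{\rm ho}=\sqrt{\hbar/M\omega}$. The
small parameter is
\begin{equation}
\eta=(15Na_{\rm sc}/a_{\rm ho})^{-2/5},\qquad L=\ln\eta^{-2}.
\end{equation}
With lengths in units of $a_{\rm ho}/\sqrt\eta$, time in units of
$1/\omega$, and $\int|\psi|^2=8\pi/15$, the Gross-Pitaevskii equation after
release is
\begin{equation}
i\eta\,\partial_t\psi=-\frac{\eta^2}{2}\nabla^2\psi+(W|\psi|^2)\psi .
\label{gp}
\end{equation}
In Fourier space $W$ multiplies by $w(k)=\sum_iw_ik_i^2/k^2$, with
$w_1=w_2=(1-\varepsilon)/2$ and $w_3=(1+2\varepsilon)/2$. We only use that
all $w_i>0$, which here means $-1/2<\varepsilon<1$. In this range the trapped
energy has a nonnegative minimizer, which we take as $\psi(0)$, and
Eq.~(\ref{gp}) has a global solution conserving norm and energy
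\cite{carles}. Since $W$ is bounded on the $L^p$ Sobolev spaces for
$1<p<\infty$, the usual regularity theory of the cubic equation applies, and
$\psi$ is smooth and rapidly decreasing. We define its widths by
\begin{equation}
Q_i^2(t)=\frac1{m_0}\int x_i^2|\psi|^2,\qquad m_0=\frac{8\pi}{105},
\end{equation}
so that they equal the radii when the density is an inverted parabola.

Let $\langle\cdots\rangle$ denote the average over unit vectors $n$, and put
\begin{equation}
a_Q(n)=\sum_i\frac{n_i^2}{Q_i^2},\qquad
w_Q(n)=\frac{w(n_1/Q_1,n_2/Q_2,n_3/Q_3)}{Q_1Q_2Q_3}.
\end{equation}
Let $h>0$ be the Hastings-McLeod solution of $h''=(h^2-\xi)h$ \cite{hm}. It
behaves as $\sqrt2\,{\rm Ai}(-\xi)$ for $\xi\to-\infty$ and as
$\sqrt\xi\,[1-1/(8\xi^3)+\cdots]$ for $\xi\to+\infty$, and both expansions
may be differentiated. Define
\begin{equation}
I=\lim_{x\to\infty}\Big(\int_{-\infty}^xh'^2d\xi-\frac14\ln x\Big),\qquad
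c_0=32\exp(12I-7),
\end{equation}
and the effective potential
\begin{equation}
{\cal U}(Q)=2\langle w_Q\rangle+\frac{35}{8}\eta^2
\Big\langle a_Q\ln\frac{c_0w_Q}{\eta^2a_Q}\Big\rangle
\equiv{\cal U}_0(Q)+\frac{e(Q)}{m_0}.
\label{U}
\end{equation}
The term ${\cal U}_0=2\langle w_Q\rangle$ alone gives the TF equations of
Refs.~\cite{odell,giovanazzi}.

Our result is the following theorem. {\it Fix $w_i>0$ and $\lambda_i>0$. Let
$R(t)$ solve
\begin{equation}
\ddot R_i=-\partial{\cal U}/\partial R_i,\qquad \dot R(0)=0,
\label{ode}
\end{equation}
where $R(0)$ is the stationary point of
$\frac12\sum_i\lambda_i^2R_i^2+{\cal U}(R)$ that tends to the TF radii as
$\eta\to0$. Then
\begin{equation}
\sup_{t\ge0}\left(\frac{|Q(t)-R(t)|}{1+t}+|\dot Q(t)-\dot R(t)|\right)
=o(\eta^2)\qquad(\eta\to0).
\label{main}
\end{equation}
On any fixed time interval the error is $O(\eta^{7/3}L^{1/2})$.}

In the proof, $F\lesssim G$ means $|F|\le CG$ for small $\eta$. The positive
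constants $C$ and $c$ do not depend on $\eta$ or on the wave function. They
are uniform for $Q$ in a compact subset of the positive octant, and for
bounded $\dot Q$ and $\ddot Q$ where these enter. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the $L^2$ product and norm, and $x_\pm=\max(\pm x,0)$. A
subscript $Q$ on a dot product, vector norm, divergence or Laplacian means
that the $i$th term carries the weight $Q_i^{-2}$.

We first derive exact equations for the widths. Set $x_i=Q_iy_i$ and
\begin{equation}
\psi=(Q_1Q_2Q_3)^{-1/2}
\exp\Big(\frac{i}{2\eta}\sum_iQ_i\dot Q_iy_i^2\Big)\phi(y,t).
\end{equation}
By the definition of $Q$, the density $\rho=|\phi|^2$ has the same integrals
against $1$ and $y_i^2$ as $\rho_0=(1-|y|^2)_+$. The interaction becomes the
multiplier $W_Q$ with symbol $w_Q$.

We resolve $W_Q\rho_0$ into one-dimensional pieces, as is done for
anisotropic Riesz energies in Ref.~\cite{carrillo}. The integral of $\rho_0$
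over the plane $n\cdot y=x$ is $\frac\pi2(1-x^2)_+^2$. By Fourier inversion in
polar coordinates, $W_Q\rho_0$ is the average of $-w_Q/2\pi$ times the second
derivative of this function. Therefore
\begin{gather}
W_Q\rho_0=\langle w_Q\rangle-3\sum_i\langle w_Qn_i^2\rangle y_i^2+U_Q(y),
\label{radon}\\
U_Q(y)=\big\langle w_Q(n)\,[3(n\cdot y)^2-1]\,1_{|n\cdot y|>1}\big\rangle .
\label{UQ}
\end{gather}
The kernel in Eq.~(\ref{UQ}) is nonnegative, and its average is
$(|y|^2-1)_+$. We also have
$Q_i\partial_{Q_i}{\cal U}_0=-6\langle w_Qn_i^2\rangle$, as one sees by
integrating $-Q_i\partial_{Q_i}w_Q=\partial_{k_i}(k_iw_Q)$ against a Gaussian.

For any $\phi$, with $\sigma=\rho-\rho_0$, define the excess energy
\begin{equation}
H_Q[\phi]=\sum_i\frac{K_i}{Q_i^2}+\Pi_Q,\qquad
K_i=\frac{\eta^2}{2}\|\partial_i\phi\|^2,\qquad
\Pi_Q=\int U_Q\rho+\frac12(\sigma,W_Q\sigma).
\end{equation}
It is a positive linear functional of the $Q_i^{-2}$ and of $w_Q$, so its
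first and second $Q$ derivatives at fixed $\phi$ are $\lesssim H_Q$. The term
$\Pi_Q$ is homogeneous of degree $-3$ in $Q$. Up to a time dependent phase,
Eq.~(\ref{gp}) becomes
\begin{equation}
i\eta\,\partial_t\phi=\frac{\delta H_Q}{\delta\phi^*}+\sum_i\nu_iy_i^2\phi,
\qquad \nu_i=\frac{Q_i}{2}\big(\ddot Q_i+\partial_{Q_i}{\cal U}_0\big).
\label{phi}
\end{equation}
Because $\int y_i^2\rho$ is constant,
${\rm Im}\int\phi^*y_i\partial_i\phi$ vanishes at all times. Its time
derivative gives the virial identity
$Q_i\partial_{Q_i}H_Q+2m_0\nu_i=0$. For the same reason the harmonic term in
Eq.~(\ref{phi}) does no work. Hence
\begin{equation}
\ddot Q=-\nabla_Q\big({\cal U}_0+H_Q/m_0\big),\qquad
\frac{dH_Q}{dt}=\dot Q\cdot\nabla_QH_Q,\qquad \nu_i\lesssim H_Q .
\label{exact}
\end{equation}
Our task is to show that $\nabla_QH_Q$ may be replaced by $\nabla e$.

Next we construct the surface layer. Introduce $\bar\xi=1+|\xi|$ and
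\begin{equation}
p=h'/h,\qquad\gamma=\tfrac12-\xi p,\qquad\Xi=p'-p^2,\qquad g=h^2-\xi_+ .
\end{equation}
For $\xi\ge0$ these four functions are of order $\bar\xi^{-1}$,
$\bar\xi^{-3}$, $\bar\xi^{-2}$ and $\bar\xi^{-2}$. For $\xi\le0$ the first
three are of order $\bar\xi^{1/2}$, $\bar\xi^{3/2}$ and $\bar\xi$, while $g$
decays faster than any power. Each derivative gains a factor $1/\bar\xi$ (we
differentiate $g$, which has a kink, only once). With
$J=h'^2+\xi h^2-h^4/2$, the equation for $h$ gives
\begin{equation}
J'=h^2,\qquad(hh'-\xi J)'=3\big(\tfrac12h^4-\xi h^2\big),\qquad
\Xi'+2p\,\Xi=-2\gamma .
\label{ids}
\end{equation}
Let $g_1=\int_{-\infty}^\xi g$ and $g_2=\int_{-\infty}^\xi g_1$. For $\xi>0$
the first identity gives $g_1=h'^2-g^2/2$, so $g_1\sim1/(4\xi)$ and $g_2$ grows
only logarithmically. The second gives
\begin{equation}
\int\big(\xi_-h^2+\tfrac12g^2\big)d\xi
=\tfrac13\lim_{\xi\to\infty}(hh'-\xi g_1)=\tfrac1{12}.
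\label{twelfth}
\end{equation}

Choose a smooth radial function $s(y)$ that equals $1-|y|^2$ for $|y|\le2$,
has radial derivative below $-1$ beyond, and is affine in $|y|$ for
$|y|\ge3$. Choose a smooth radial cutoff $\zeta$ that is $0$ for $|y|\le1/4$
and $1$ for $|y|\ge1/2$. With $d=\eta^{2/3}$ and $\hat y=y/|y|$, our
comparison profile is
\begin{equation}
A=\sqrt\delta\,h(\xi),\qquad\xi=\frac s\delta,\qquad
\delta=d\left[\frac{2a_Q(\hat y)}{w_Q(\hat y)}\right]^{\zeta/3}.
\label{A}
\end{equation}
We write $\ell=\ln\delta$, $P=\nabla A/A$ and
$\sigma_A=A^2-\rho_0=\delta g(\xi)$. The $j$th derivatives of $\ell$ are
$\lesssim(1+|y|)^{-j}$, and $\nabla\xi=(\nabla s-s\nabla\ell)/\delta\lesssim1/d$.
In the estimates below a gradient thus costs a factor $1/(d\bar\xi)$, and a
time derivative costs a constant. In particular $\|\sigma_A\|\lesssim d^{3/2}$,
$\int|\sigma_A|\lesssim d^2$ and $\int s_-^2A^2\lesssim d^4$. The letter $f$
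will stand for any nonnegative function with $\|f\|\lesssim d^{5/2}$.

We claim that $A$ is nearly stationary. For any radial vector field
$X\lesssim d+s_-$, the residual $r=-\eta^2\Delta_QA/(2A)+U_Q+W_Q\sigma_A$
obeys
\begin{equation}
|r|+|\partial_tr|+|X\cdot\nabla r|\lesssim s_-^2+f .
\label{res}
\end{equation}
To see this, put $\tilde w=\eta^2|\nabla s|_Q^2/(2\delta^3)$, which equals
$|y|^2w_Q(\hat y)$ for $1/2\le|y|\le2$. The equation for $h$ gives
$r=r_1+r_2+r_3$, where
\begin{gather}
r_1=-\frac{\eta^2}{2}\Big[\frac{p\,\Delta_Qs
+2(\gamma'+\gamma p)\nabla s\cdot_Q\nabla\ell}{\delta}
+\gamma\Delta_Q\ell+(\gamma^2-\xi\gamma')|\nabla\ell|_Q^2\Big],\nonumber\\
r_2=U_Q-\tilde ws_-,\qquad r_3=(W_Q-\tilde w)\sigma_A .
\end{gather}
The functions $r_1$, $\partial_tr_1$ and $X\cdot\nabla r_1$ are
$\lesssim d^2/\bar\xi$ for $\xi>-1$ and $\lesssim s_-^2$ elsewhere, as
required.

The term $r_2$ vanishes for $|y|\le1$. Outside,
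$U_Q=\int_{1/|y|}^1(3|y|^2x^2-1)\bar w(x)dx$, where $\bar w(x)$ is the mean of
$w_Q$ on the circle $n\cdot\hat y=x$. Since $\bar w(x)=w_Q(\hat y)+O(1-x)$,
both $r_2$ and $\partial_tr_2$ are $\lesssim s_-^2$, and the radial derivative
of $r_2$ is $\lesssim s_-$. This again suffices.

For the nonlocal term $r_3$, note that $W_Q\Delta_Q$ is the differential
operator ${\cal L}=\sum_iw_iQ_i^{-2}\partial_i^2/(Q_1Q_2Q_3)$. The function
$v=\zeta\delta^3g_2(\xi)/|\nabla s|_Q^2$ satisfies
\begin{equation}
\Delta_Qv=\sigma_A+l_1,\qquad{\cal L}v=\tilde w\sigma_A+l_2,
\qquad\text{so that}\qquad r_3=l_2-W_Ql_1 .
\end{equation}
Here $l_1$ and $l_2$ are combinations of $d^2\xi g$, $d^2g_1$ and $d^3g_2$
whose coefficients are bounded together with their derivatives. Thus $l_j$,
$\partial_tl_j$ and $(d+s_-)\nabla l_j$ have norms $\lesssim d^{5/2}$. The same
follows for $r_3$, $\partial_tr_3$ and $d\nabla r_3$, because $W_Q$ and
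$\partial_tW_Q$ are bounded multipliers. Lastly, multiplying
$\Delta_QW_Ql_1={\cal L}l_1$ by $s_-^2W_Ql_1$ and integrating by parts gives
$\|s_-\nabla W_Ql_1\|\lesssim\|l_1\|+\|s_-\nabla l_1\|$. This proves
Eq.~(\ref{res}).

The energy of the layer follows from the same estimates. Angular derivatives
of $\delta$, and the modifications made for $|y|<1/2$ and $|y|>2$, change it by
$O(d^4)$. Using $\int_0^1[(1-x)^{3/2}-1]dx/x=\ln4-8/3$ and
Eq.~(\ref{twelfth}), we find, up to $O(d^4)$,
\begin{align}
\frac{\eta^2}{2}\int|\nabla A|_Q^2
&=4\pi\eta^2\Big\langle a_Q\int_{-\infty}^{1/\delta}
(1-\delta\xi)^{3/2}h'^2d\xi\Big\rangle
=4\pi\eta^2\Big\langle a_Q\Big(I-\frac23+\frac14\ln\frac4\delta\Big)
\Big\rangle,\nonumber\\
\Pi_Q[A]&=\int\tilde w\big(s_-A^2+\tfrac12\sigma_A^2\big)
=\frac\pi6\langle w_Q\delta^3\rangle ,
\label{layer}
\end{align}
with $\delta$ evaluated on the unit sphere. Inserting
$\delta^3=2\eta^2a_Q/w_Q$ gives
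\begin{equation}
H_Q[A]=e(Q)+O(d^4).
\label{HA}
\end{equation}

We now show that no wave function has appreciably lower energy. Let
$\tau=\rho-A^2$ and $Z=\nabla\phi-P\phi=A\nabla(\phi/A)$. Completing the square,
as in Ref.~\cite{lassoued}, gives
\begin{equation}
D\equiv H_Q[\phi]-H_Q[A]={\cal F}+\int r\tau,\qquad
{\cal F}=\frac{\eta^2}{2}\int|Z|_Q^2+\frac12(\tau,W_Q\tau).
\label{D}
\end{equation}
With ${\cal E}={\cal F}+\int s_-^2\rho+d^4$, we claim that for every $\phi$
\begin{equation}
c\,{\cal E}-Cd^4\le D\le C{\cal E}.
\label{coer}
\end{equation}
The upper bound follows from Eq.~(\ref{res}) and
$\|\tau\|^2\lesssim{\cal F}$.

For the lower bound, complete the square with $\chi P$ instead of $P$, where
$\chi=1/(1+Bs_-)$ and $B\ge1$ is a large constant. Then
$D={\cal F}_\chi+\int(r_\chi\rho-rA^2)$, where ${\cal F}_\chi$ is ${\cal F}$
with $P$ replaced by $\chi P$. Inside the unit ball $r_\chi=r$, and outside
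\begin{equation}
r_\chi=\chi^2r+(1-\chi^2)(U_Q+\tilde wA^2+r_3)
-\frac{\eta^2}{2}\big[\chi(1-\chi)\,{\rm div}_QP+\nabla\chi\cdot_QP\big].
\end{equation}
For fixed $B$ the last term is $\lesssim\chi^2d^2\bar\xi^{1/2}$, and hence at
most $\chi^2s_-^2+f$ in modulus. Also $U_Q\ge cs_-(1+s_-)$ by Eq.~(\ref{UQ}),
and $1-\chi^2\ge B\chi s_-$. Therefore, once $B$ is large enough,
\begin{equation}
r_\chi\ge\chi s_-^2\,[cB(1+s_-)-C]-f\ge\tfrac12cs_-^2-f .
\end{equation}
The norm of $A^2$ outside the ball is $\lesssim d^{3/2}$, so
$D\ge{\cal F}_\chi+c\int s_-^2\rho-Cd^{5/2}\|\tau\|-Cd^4$. Finally,
$\eta^2(1-\chi)^2|P|^2\lesssim s_-^2$ implies
${\cal F}\lesssim{\cal F}_\chi+\int s_-^2\rho$. This proves
Eq.~(\ref{coer}), and with Eq.~(\ref{HA}) it gives
\begin{equation}
H_Q[\phi]\ge e(Q)-Cd^4\qquad\text{for every }\phi .
\label{lower}
\end{equation}

We apply these bounds first to the ground state. Let
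${\cal V}=\frac12\sum_i\lambda_i^2Q_i^2+{\cal U}_0$. By Eq.~(\ref{radon}), a
normalized state written in any static frame $Q$ has the trapped energy
\begin{equation}
m_0{\cal V}(Q)+H_Q[\phi]
+\frac12\sum_iQ_i\,\partial_{Q_i}{\cal V}\int y_i^2\sigma .
\label{trap}
\end{equation}
The function ${\cal V}$ diverges at infinity and at the boundary of the
octant. Take a stationary point $Q$, omit the kinetic energy, and insert the
parabola with radii $Q'$ in Eq.~(\ref{trap}). This gives
${\cal V}(Q')-{\cal V}(Q)\ge c\|\sigma\|^2$. Hence ${\cal V}$ has exactly one
stationary point $Q^{\rm TF}$, and it is a nondegenerate minimum.

For the ground state in its own frame, the last term of Eq.~(\ref{trap})
vanishes. Its energy is bounded, so $Q(0)$ lies in a fixed compact set.
Stationarity under dilations gives
\begin{equation}
m_0\nabla{\cal V}+\nabla_QH_Q=0\qquad(t=0).
\label{static}
\end{equation}
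In the same frame we use the normalized multiple of $A$ as a trial state. The
normalizing factor is $1+O(d^2)$. It changes $H_Q[A]$ by $O(d^4)$, because
$\int|\sigma_A|\lesssim d^2$ and $W_Q\rho_0$ is bounded. By
Eq.~(\ref{static}), the last term of Eq.~(\ref{trap}) is
$\lesssim d^2H_Q[\phi]$ for the trial state. Minimality thus gives
$D\le Cd^4+Cd^2H_Q[\phi]$, and therefore
\begin{equation}
H_Q\lesssim\eta^2L,\qquad{\cal E}\lesssim d^4,\qquad
Q-Q^{\rm TF}\lesssim\eta^2L\qquad(t=0).
\label{init}
\end{equation}

Turning to the expansion, we need a rough bound that holds at all times. Put
$\theta=1+t$. The TF solution $Q^0(t)$ has positive accelerations and bounded
energy, so $Q^0/\theta$ stays in a compact subset of the octant. Let
${\cal K}$ be a compact box in the octant containing this subset in its
interior. On $\theta{\cal K}$ the Hessian of ${\cal U}$ is
$\lesssim\theta^{-3}$. Suppose that two curves start at rest, stay in
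$\theta{\cal K}$, and solve Eq.~(\ref{ode}) with additional forces that differ
by $F(t)$. By Gronwall's inequality their difference $\Delta$ obeys
\begin{equation}
\frac{|\Delta(t)|}{\theta}+|\dot\Delta(t)|
\lesssim|\Delta(0)|+\int_0^t|F| ,
\label{comp}
\end{equation}
uniformly in $t$. Since $\nabla e\lesssim\eta^2(L+\ln\theta)\theta^{-3}$, the
solution $R$ is global and $R/\theta$ stays within $O(\eta^2L)$ of
$Q^0/\theta$.

Now let $q=Q/\theta$. As long as $q\in{\cal K}$ and $\theta^2H_Q\le\eta$,
Eq.~(\ref{exact}) gives $\ddot Q\lesssim\theta^{-3}$. From
$d(\theta^2\dot q)/dt=\theta\ddot Q$ we get $\dot q\lesssim\theta^{-2}$. In
$\theta^2H_Q=\sum_iK_i/q_i^2+\Pi_q/\theta$ only the explicit dependence on
$q$ and $\theta$ contributes to the time derivative, by Eq.~(\ref{exact}).
That derivative is thus at most $C|\dot q|\,\theta^2H_Q$, and
\begin{equation}
H_Q\lesssim\eta^2L\,\theta^{-2}.
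\label{rough}
\end{equation}
Equation~(\ref{comp}) then keeps $q$ within $O(\eta^2L)$ of $Q^0/\theta$. By
continuity both assumptions persist, and these bounds hold for all $t$.

We come to the adiabatic theorem, which states that for every fixed $T$
\begin{equation}
{\cal E}(t)\le C_T\,d^4\qquad(0\le t\le T).
\label{adiab}
\end{equation}
The proof is a modulated energy argument \cite{brenier} with a correction.
The derivative $dD/dt$ contains a term linear in $\tau$ that is too large for
Gronwall's inequality. We cancel it with the virial identity for the flow that
carries the layer to its new thickness. Let $\beta=\partial_t\ell$, which
vanishes near the origin, and
\begin{equation}
X=\beta\,\delta\,\Xi(\xi)\frac{\nabla s}{|\nabla s|^2},\qquad
G[X]=\eta\,{\rm Im}\int\phi^*X\cdot\nabla\phi
=\eta\,{\rm Im}\int\phi^*X\cdot Z .
\end{equation}
This field is radial, with $X\lesssim d+s_-$ and $\nabla X\lesssim1$. By the
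third identity in Eq.~(\ref{ids}), the leading terms cancel in the continuity
equation for $A^2$, leaving
\begin{equation}
z\equiv\frac{\partial_tA^2+{\rm div}(A^2X)}{A^2}
=2\beta\gamma s\frac{\nabla s\cdot\nabla\ell}{|\nabla s|^2}
+\frac\Xi\delta\,{\rm div}\Big(\beta\delta^2\frac{\nabla s}{|\nabla s|^2}\Big).
\end{equation}
The first term vanishes for $|y|\ge1/2$ and is $O(d^3)$, with its gradient,
elsewhere. It follows that $\|A^2z\|\lesssim d^{5/2}$. It also follows that
$|X|^2$, $|\partial_tX|^2$, $z^2$ and $\eta^2|\nabla z|^2$ are all
$\lesssim\Theta$, where
\begin{equation}
\Theta=s_-^2+d^2\bar\xi^{-4}1_{\xi>-1},\qquad
\int\Theta\rho\lesssim\int s_-^2\rho+d^4+d\|\tau\|^2\lesssim{\cal E}.
\label{Theta}
\end{equation}

Let ${\cal T}=X\cdot\nabla+\frac12{\rm div}X$. Let ${\cal D}$ denote the
derivative in which $Q$ and $A$ follow their actual time dependence while
$\phi$ changes at the rate $-{\cal T}\phi$. Equations~(\ref{phi}) and
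(\ref{exact}) give
\begin{equation}
\frac{d}{dt}\big(D-G[X]\big)
={\cal D}D-G[\partial_tX]+2\sum_i\nu_i\int y_iX_i\rho .
\label{vir}
\end{equation}
The last two terms are $\lesssim{\cal E}$, by the Schwarz inequality,
Eq.~(\ref{Theta}) and $\nu_i^2\lesssim\eta^4L^2\lesssim d^4$. For the first we
differentiate Eq.~(\ref{D}). Since
${\cal D}(\phi/A)=-(X\cdot\nabla+z/2)(\phi/A)$, we have
\begin{equation}
{\cal D}Z_i=-{\cal T}Z_i-(\partial_iX)\cdot Z-\tfrac12\phi\,\partial_iz,
\qquad{\cal D}\tau=-{\rm div}(X\tau)-A^2z .
\end{equation}
As ${\cal T}$ is antisymmetric, the kinetic part of ${\cal F}$ has derivative
$\lesssim{\cal F}+\int\Theta\rho$. The other two parts of $D$ give
\begin{align}
{\cal D}\int r\tau&=\int(\partial_tr+X\cdot\nabla r)\tau-\int rA^2z,\\
{\cal D}\,\tfrac12(\tau,W_Q\tau)&=\tfrac12\big(\tau,(\partial_tW_Q)\tau\big)
-(A^2z,W_Q\tau)+\int\tau\,X\cdot\nabla W_Q\tau .
\end{align}
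By Eq.~(\ref{res}) and the bounds on $z$, all terms but the last are
$\lesssim{\cal E}$. In the last we write $\tau=\Delta_Qu$ and
$W_Q\tau={\cal L}u$. With subscripts denoting derivatives,
\begin{equation}
u_{ii}u_{jjk}=\partial_j(u_{ii}u_{jk})-\partial_i(u_{ij}u_{jk})
+\tfrac12\partial_k(u_{ij}^2).
\end{equation}
One integration by parts bounds this term by
$C\sup|\nabla X|\,\|\nabla\nabla u\|^2\lesssim\|\tau\|^2$. The right side of
Eq.~(\ref{vir}) is therefore $\lesssim{\cal E}$.

Now consider $Y=D-G[X]+B'(\int s_-^2\rho+d^4)$. Since
$G[X]\lesssim({\cal F}\int\Theta\rho)^{1/2}$, Eqs.~(\ref{coer}) and
(\ref{Theta}) give $c\,{\cal E}\le Y\le C{\cal E}$ for a large constant $B'$.
The continuity equation gives
$\frac{d}{dt}\int s_-^2\rho\lesssim({\cal F}\int s_-^2\rho)^{1/2}$. Hence
$\dot Y\le C_TY$, and Eq.~(\ref{adiab}) follows from Eq.~(\ref{init}).

This energy estimate also fixes the force. For $t\le T$, regard
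$H_{Q'}[\phi(t)]-e(Q')$ as a function of $Q'$ near $Q(t)$. It is at least
$-Cd^4$ by Eq.~(\ref{lower}). At $Q'=Q(t)$ it is at most $C_Td^4$, by
Eqs.~(\ref{HA}), (\ref{coer}) and (\ref{adiab}). Its second derivatives are
$\lesssim\eta^2L$. Taylor's formula with steps $\pm(d/L)^{1/2}$ along each
axis then gives
\begin{equation}
|\nabla_Q(H_Q-e)|\le C_T\,\eta^{7/3}L^{1/2}\qquad(0\le t\le T).
\label{early}
\end{equation}

At late times the layer need not remain adiabatic, and Eq.~(\ref{rough}) is too
weak by the factor $L$. To remove this factor, put $K_*=\pi\eta^2L/9$ and
$k_i=K_i-K_*$. For all $\vartheta\ge1$ and all $q'$ in a compact set,
\begin{equation}
\sum_i\frac{k_i}{q_i'^2}+\frac{\Pi_{q'}}{\vartheta}\ge-C\eta^2\ln2\vartheta .
\label{scaled}
\end{equation}
When $\eta^2\vartheta$ is small, this follows from Eq.~(\ref{lower}) with
$\eta$ replaced by $\eta\sqrt\vartheta$. Otherwise $L\le\ln\vartheta+C$, and it
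follows from $K_i,\Pi_{q'}\ge0$.

Let $\Phi=\sum_ik_i/q_i^2+\Pi_q/\theta$. Taking $q'=q$ and
$\vartheta=2\theta$ in Eq.~(\ref{scaled}) bounds $\Pi_q/\theta$. Next take
$\vartheta=\theta$, multiply one of the $q_i^{-2}$ by $1/2$ or by $3/2$, and use
$\Pi_{q'}\lesssim\Pi_q$. Together these choices give
\begin{equation}
\sum_i|k_i|+\Pi_q/\theta\lesssim\Phi_++\eta^2\ln2\theta .
\label{parts}
\end{equation}
Again only the explicit dependence contributes to $\dot\Phi$, so
$\dot\Phi\le C\theta^{-2}(\Phi_++\eta^2\ln2\theta)$. Since
$\Phi(0)\le C\eta^2$, we have $\Phi\le C\eta^2$ for all $t$. By
Eq.~(\ref{parts}), the gradient of $H_Q-K_*\sum_iQ_i^{-2}$ is
$\lesssim\eta^2\theta^{-3}\ln2\theta$. The same is true of the gradient of
$e-K_*\sum_iQ_i^{-2}=\frac\pi3\eta^2\langle a_Q\ln(c_0w_Q/a_Q)\rangle$. With
Eq.~(\ref{early}) we obtain, for $T\ge2$,
\begin{equation}
\int_0^\infty|\nabla_Q(H_Q-e)|\,dt
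\le C_T\,\eta^{7/3}L^{1/2}+C\eta^2\,\frac{\ln T}{T^2},
\end{equation}
where $C$ does not depend on $T$. Equations~(\ref{static}), (\ref{init}) and
(\ref{early}), with the nondegeneracy of ${\cal V}$, give
$Q(0)-R(0)\lesssim\eta^{7/3}L^{1/2}$. Equation~(\ref{comp}) now yields the
stated error on fixed intervals. Letting first $\eta\to0$ and then
$T\to\infty$, it also yields Eq.~(\ref{main}). The theorem is proved.

We finally discuss the asymptotic aspect ratio
$\kappa_\infty=\lim_{t\to\infty}Q_1/Q_3$. Equation~(\ref{ode}) depends smoothly
on the two parameters $\eta^2L$ and $\eta^2$, so the theorem implies
\begin{equation}
\kappa_\infty=\kappa_0+\eta^2(\kappa_1L+\kappa_2)+o(\eta^2).
\label{kappa}
\end{equation}
Here $\kappa_0$ is the TF value, and $\kappa_1$ and $\kappa_2$ follow by
linearizing Eq.~(\ref{ode}) about the TF solution. For comparison, the
Gaussian ansatz of Ref.~\cite{yi} replaces ${\cal U}$ by
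$c_G\,{\cal U}_0+\frac{49}{8}\eta^2\sum_iQ_i^{-2}$, with
$c_G=\frac{14\pi}{15}(\frac{7}{4\pi})^{3/2}$. A common rescaling of the widths
removes $c_G$ from the first term. The ansatz therefore gives the true
$\kappa_0$, but it has no logarithmic term.

As an example we take a spherical trap, $\lambda_i=1$, where the whole of
$1-\kappa_\infty$ is a dipolar signal. We evaluate each coefficient in
Eq.~(\ref{kappa}) to first order in $\varepsilon$. Put $R_1=R_2=b(1-u/3)$,
$R_3=b(1+2u/3)$, $\Lambda=\ln(c_0/2\eta^2)$ and $\Lambda_b=\Lambda-\ln b$.
Using $\langle n_3^2\rangle=1/3$ and $\langle n_3^4\rangle=1/5$, the terms of
Eq.~(\ref{U}) that matter at this order are
\begin{equation}
{\cal U}=\frac1{b^3}\Big(1+\frac{u^2}3-\frac{4\varepsilon u}5\Big)
+\frac{35\eta^2}{8b^2}\Big[\Lambda_b
+\Big(\frac{2\Lambda_b}3-\frac{23}{45}\Big)u^2-\frac{4\varepsilon u}3\Big].
\label{Usph}
\end{equation}
The equations of motion then give
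\begin{equation}
\frac{d}{dt}(b^2\dot u)=-\frac2{b^3}\Big(u-\frac{3\varepsilon}5\Big)
-\frac{35\eta^2}{8b^2}
\Big[\Big(\frac{8\Lambda_b}3-\frac65\Big)u-2\varepsilon\Big],
\end{equation}
and equilibrium in the trap makes the right side vanish at $t=0$. In the TF
limit $u=3\varepsilon/5$ and $\dot b^2=\frac23(1-x^3)$, where $x=1/b$. Writing
$u=\frac35\varepsilon(1+\frac{35}3\eta^2v)$, and a prime for $b^2d/dt$, we get
\begin{equation}
v''+2xv=-S-\ln x,\qquad v(0)=-S/2,\quad v'(0)=0,\qquad
S=\Lambda-\tfrac{17}{10}.
\label{v}
\end{equation}

The function $\dot b$ solves the homogeneous equation, and its Wronskian with
$v$ is $S(x-\frac12)+x\ln x-x+1$. Since $v/\dot b$ is odd in time, the second
integration has no constant term and is a Hadamard finite part,
\begin{equation}
v(\infty)=\frac32\,{\rm f.p.}\!\int_0^1
\frac{S(x-\frac12)+x\ln x-x+1}{(1-x^3)^{3/2}}\,dx=-\alpha_1S+\alpha_2 .
\end{equation}
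Let $B_j=\int_0^1x^j(1-x^3)^{-1/2}dx
=\frac{\sqrt\pi}{3}\Gamma(\frac{j+1}3)/\Gamma(\frac{2j+5}6)$. The finite part
of $\int_0^1x^j(1-x^3)^{-3/2}dx$ is $(1-2j)B_j/3$, so
\begin{equation}
\alpha_1=\frac{B_0}4+\frac{B_1}2\approx0.782,\qquad
\alpha_2=\frac12\Big(B_0-B_1-\frac{dB_j}{dj}\Big|_{j=1}\Big)\approx0.412 .
\end{equation}
To the stated orders the dipolar signal is thus
\begin{equation}
1-\kappa_\infty=\frac{3\varepsilon}5\Big\{1-\frac{35}3\eta^2
\Big[\alpha_1\Big(\ln\frac{c_0}{2\eta^2}-\frac{17}{10}\Big)-\alpha_2\Big]\Big\}.
\label{signal}
\end{equation}
For $\varepsilon=0$, Eq.~(\ref{layer}) reduces to the kinetic energy formula
of Ref.~\cite{dalfovo}, whose published constant $1.3$ corresponds to
$c_0\approx2$. At $Na_{\rm sc}/a_{\rm ho}=100$, Eq.~(\ref{signal}) then lies
roughly a tenth below the TF signal.

The example shows that $\kappa_1\ne0$ for small $\varepsilon\ne0$, so the
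errors of the TF and Gaussian aspect ratios are then exactly of order
$\eta^2L$. It also shows what is lost by freezing the profile. If $\delta$ is
held at its initial value in Eq.~(\ref{layer}), the first term of
Eq.~(\ref{Usph}) is multiplied by $1+35\eta^2/8$, and the square bracket
becomes $(\Lambda-1)(1+2u^2/3)-56\varepsilon u/75$. This leads to
Eq.~(\ref{v}) without the term $\ln x$. The frozen profile therefore
reproduces the logarithm in Eq.~(\ref{signal}) but misses $\alpha_2$.

In conclusion, we have proved that the widths of an expanding dipolar
condensate follow Eq.~(\ref{ode}) at all times with a relative error
$o(N^{-4/5})$. The theorem covers triaxial traps and includes the condensate
with contact interactions only. It is an asymptotic statement at fixed trap
shape and fixed $\varepsilon$, and we have not estimated the constants in its
remainder. It does not cover $\varepsilon\ge1$, and in particular not the case
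$a_{\rm sc}=0$ that was also studied in Ref.~\cite{yi}, because the excess
energy then loses the coercivity that we used. Quantum fluctuations \cite{lima}
lie outside Eq.~(\ref{gp}), and must be added separately in a comparison with
experiment.

\begin{thebibliography}{99}

\bibitem{yi} S. Yi and L. You, Phys. Rev. A {\bf 67}, 045601 (2003).

\bibitem{stuhler} J. Stuhler {\it et al.}, Phys. Rev. Lett. {\bf 95}, 150406
(2005); T. Lahaye {\it et al.}, Nature {\bf 448}, 672 (2007).

\bibitem{kwak} H. Kwak {\it et al.}, arXiv:2608.19180.

\bibitem{castin} Y. Castin and R. Dum, Phys. Rev. Lett. {\bf 77}, 5315 (1996);
Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A {\bf 54}, R1753
(1996).

\bibitem{odell} D. H. J. O'Dell, S. Giovanazzi, and C. Eberlein, Phys. Rev.
Lett. {\bf 92}, 250401 (2004); C. Eberlein, S. Giovanazzi, and D. H. J. O'Dell,
Phys. Rev. A {\bf 71}, 033618 (2005).

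\bibitem{giovanazzi} S. Giovanazzi, A. G\"orlitz, and T. Pfau, J. Opt. B
{\bf 5}, S208 (2003); S. Giovanazzi {\it et al.}, Phys. Rev. A {\bf 74},
013621 (2006).

\bibitem{dalfovo} F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A
{\bf 54}, 4213 (1996).

\bibitem{fetter} E. Lundh, C. J. Pethick, and H. Smith, Phys. Rev. A {\bf 55},
2126 (1997); A. L. Fetter and D. L. Feder, Phys. Rev. A {\bf 58}, 3185 (1998).

\bibitem{gallo} C. Gallo and D. Pelinovsky, Asymptot. Anal. {\bf 73}, 53
(2011); C. Gallo, arXiv:1205.2975; G. D. Karali and C. Sourdis,
arXiv:1205.5997.

\bibitem{zambelli} F. Zambelli and S. Stringari, arXiv:cond-mat/0107464.

\bibitem{kuznetsov} E. A. Kuznetsov, M. Yu. Kagan, and A. V. Turlapov,
arXiv:1903.04245.

\bibitem{zubarev} A. L. Zubarev and Y. E. Kim, arXiv:cond-mat/0107512;
M. Modugno, G. Pagnini, and M. A. Valle-Basagoiti, arXiv:1712.00365.

\bibitem{marinica} D. C. Marinica {\it et al.}, arXiv:2609.13497.

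\bibitem{carles} R. Carles, P. A. Markowich, and C. Sparber, Nonlinearity
{\bf 21}, 2569 (2008); W. Bao, Y. Cai, and H. Wang, J. Comput. Phys.
{\bf 229}, 7874 (2010).

\bibitem{hm} S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal.
{\bf 73}, 31 (1980); A. S. Fokas, A. R. Its, A. A. Kapaev, and
V. Yu. Novokshenov, {\it Painlev\'e Transcendents: The Riemann-Hilbert
Approach} (AMS, Providence, 2006).

\bibitem{carrillo} J. A. Carrillo and R. Shu, arXiv:2206.14054; J. Mateu,
M. G. Mora, L. Rondi, L. Scardia, and J. Verdera, arXiv:2210.06797.

\bibitem{lassoued} L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1
(1999).

\bibitem{brenier} Y. Brenier, Commun. Partial Differ. Equ. {\bf 25}, 737
(2000); F. Lin and P. Zhang, Arch. Ration. Mech. Anal. {\bf 179}, 79 (2006).

\bibitem{lima} A. R. P. Lima and A. Pelster, Phys. Rev. A {\bf 86}, 063609
(2012).

\end{thebibliography}

\end{document}
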